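\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\KSp}{\mathrm{KSp}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\KQ}{\mathrm{KSp}^{\mathrm{top}}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
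\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Galois action on the symplectic $K$-theory spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Galatius and Venkatesh computed the Galois action on the $p$-adic symplectic $K$-groups of $\Z$ for odd $p$, and asked whether their answer comes from a universal property of spectra. We determine the $K(1)$-local spectrum, with its continuous Galois action, at every prime. For odd $p$ it is the initial extension, split at $p$, of the minus part of complex $K$-theory by a spectrum with trivial action. For $p=2$ no such description is possible, and it is instead the fiber of an explicit map from complex to quaternionic $K$-theory. We deduce results on the stable homology of $\Sp_{2g}(\Z)$ with no restriction on the degree.
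\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and results}
The moduli stack $\mathcal A_g$ of principally polarized abelian varieties is defined over $\Z$, and its complex points form a classifying space for $\Sp_{2g}(\Z)$. For each prime $p$ the absolute Galois group of $\Q$ therefore acts on the $p$-adic homology of $\Sp_{2g}(\Z)$. Feng, Galatius and Venkatesh \cite{FGV} lifted this to an action on the $p$-completion of the symplectic $K$-theory spectrum $\KSp(\Z)$, and for odd $p$ they computed it on homotopy groups. Their main theorem \cite[Theorems 7.8 and 7.10]{FGV} says that the Hodge bundle gives an exact sequence
\begin{equation}\label{eq:FGV}
0\to K_{4k-2}(\Z;\Z_p)\to \KSp_{4k-2}(\Z;\Z_p)\xrightarrow{c_H}\Z_p(2k-1)\to 0,
\end{equation}
which is universal among the extensions of $\Z_p(2k-1)$ by a trivial module that are unramified outside $p$ and split at $p$.

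This leaves two problems. One is the prime $2$. The other is the action on the spectrum itself, which is needed to understand homology beyond degree $2p-2$. In \cite[Remark 7.17]{FGV} it is asked whether the sequences \eqref{eq:FGV}, together with the groups in degree $4k-1$, come from a single sequence of spectra with continuous Galois action that is split at $p$ and characterized by a universal property. We solve both problems.

\subsubsection{Statement of main results}
Let $G$ be the \'etale fundamental group of $\Z[1/p]$, and let $G_p=\Gal(\overline\Q_p/\Q_p)$, with its map to $G$. Put
\[
X=L_{K(1)}\KSp(\Z).
\]
Nothing is lost in positive degrees by localizing: $\Omega^\infty_0X$ is the $p$-completion of $B\Sp_\infty(\Z)$. The spectrum $X$ carries a continuous action of $G$, in the sense of \S\ref{ss:cont}. So do the $p$-completed periodic complex and quaternionic $K$-theory spectra $\KU$ and $\KQ$, and the Hodge map $c_H\colon X\to\KU$ is equivariant. For odd $p$, let $\KU^-$ be the summand of $\KU$ on which $\psi^{-1}=-1$.

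\begin{quote}
\textbf{Main theorem} (see Theorems \ref{thm:odd} and \ref{thm:two}). Suppose first that $p$ is odd, and let $T$ be the fiber of $X\to\KU^-$.
\begin{itemize}
\item[(i)] The action of $G$ on $T$ is coherently trivial, and $T\to X\to\KU^-$ splits over $G_p$. A splitting $s$ has an invariant $u(s)\in1+p\Z_p$, and every value occurs.
\item[(ii)] The pair $(X,s)$ is initial in the $\infty$-category of extensions of $\KU^-$ by $p$-complete spectra with trivial action, equipped with a splitting over $G_p$, if and only if $u(s)\not\equiv1\pmod{p^2}$.
\end{itemize}
Suppose now that $p=2$, and let $h\colon\KU\to\KQ$ be the hyperbolic map.
\begin{itemize}
\item[(iii)] The map $(\psi^3-1)\circ h$ lifts to a $G$-equivariant map, and $X$ is $G$-equivariantly the fiber of any such lift.
\item[(iv)] The spectrum $X$ is indecomposable. In particular, no fiber sequence with middle term $X$ and nonzero outer terms splits over $G_p$.
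\end{itemize}
\end{quote}

Thus the question of \cite{FGV} has a positive answer for every odd prime and a negative answer at $2$, where (iii) takes its place. The condition in (ii) is not visible in \eqref{eq:FGV}, since all splittings $s$ induce the same map on homotopy groups. It is the condition under which the universal property also accounts for degree $4k-1$.

At $p=2$ we obtain the Galois action on every group $\KSp_i(\Z;\Z_2)$ (Corollary \ref{cor:table}). It is nontrivial in degrees $8j+3$, where it cuts out $\Q(\sqrt2)$. For odd $p$, by contrast, the action in odd degrees is trivial \cite[\S7.7]{FGV}.

\begin{remark}
We take ``split at $p$'' to mean split after pullback to $\Spec\Q_p$, as in \cite[Remark 7.11]{FGV}. For modules one may equally use the image of $G_p$ in $G$, as is done elsewhere in \cite{FGV}. For spectra the cohomology of $G_p$ in degree $2$ matters, and we use $G_p$ itself.
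\end{remark}

\subsubsection{Consequences}
For $p>2k$, the module $\KSp_{4k-2}(\Z;\Z_p)$ is shown in \cite[\S8]{FGV} to be a quotient of stable homology. We remove the restriction on $p$: for all $p$ and $k$ there is an equivariant surjection
\[
H_{4k-2}(\Sp_\infty(\Z);\Z_p)\twoheadrightarrow\KSp_{4k-2}(\Z;\Z_p)
\]
(Theorem \ref{thm:quotient}). It follows that, for a family of principally polarized abelian varieties over a smooth projective $\Q$-variety of odd dimension $n$, the integer $n!\int\mathrm{ch}_n$ of the Hodge bundle annihilates the odd part of $K_{2n}(\Z)$. We also show that the field cut out by the whole of $H_*(\Sp_\infty(\Z);\F_p)$ is the minus part of the Hilbert $p$-class field of $\Q(\zeta_p)$ (Theorem \ref{thm:field}).

\subsection{Method of proof and outline of paper}
For odd $p$ the relevant mapping spectra have few homotopy groups near degree $0$, while $G$ and $G_p$ have $p$-cohomological dimension at most $2$. This reduces most questions of coherence to questions about the Iwasawa module $[\KU,X]$. The sequences \eqref{eq:FGV} are the specializations of that module at integer weights, and these need not determine it: for example, every specialization of $\Z_p[[t]]/(t^2-p)$ at a point of $p\Z_p$ factors through the residue field. We compute the action on $[\KU,X]$ by evaluating $X$ on classifying spaces of cyclic groups.

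Several of the ideas have earlier sources. The use of abelian varieties with multiplication by $\Z[\zeta_{p^m}]$ to produce classes in $\KSp(\Z)$ is the central idea of \cite{FGV}. Resolving $K$-theory spectra of number rings by summands of $\KU$ is due to Dwyer and Mitchell \cite{DM}; see also \cite{Bou,HM}. Part (ii) identifies $\Sigma T$ with the homology of the pair $(G,G_p)$ with coefficients in $\KU^-$. As a statement about $T$ alone, this is close to the $K$-theoretic Tate--Poitou duality of Blumberg and Mandell \cite{BM}, which we do not use. At $p=2$ the underlying spectrum is known from Berrick--Karoubi \cite{BK} and Calm\`es et al.\ \cite{CDH}, and our comparison of actions rests on the Dwyer--Friedlander description of $\Spec\Z[1/2]$ \cite{DF}.

The sections are as follows.
\begin{itemize}
\item \S\ref{s:recall}, \emph{Continuous actions and operations:} we fix the setting. The construction of the actions is in the Appendix.
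\item \S\ref{s:under}, \emph{The underlying spectrum:} we resolve $T$ and compute mapping spectra.
\item \S\ref{s:CM}, \emph{CM classes:} we compute the action on $[\KU,X]$.
\item \S\ref{s:odd}, \emph{The universal property:} we prove (i) and (ii).
\item \S\ref{s:two}, \emph{The prime $2$:} we prove (iii) and (iv), independently of \S\S\ref{s:under}--\ref{s:odd}.
\item \S\ref{s:homology}, \emph{Stable homology:} we prove the consequences stated above.
\end{itemize}

\subsection{Notation}
We write $L=L_{K(1)}$. The cyclotomic character is $\chi\colon G\to\Z_p^\times$, and $c\in G$ is complex conjugation. Pontryagin duals are written $(-)^\vee$. For $q=p^m$ with $m\ge1$:
\begin{itemize}
\item $E_q=\Q(\zeta_q)\subset\C$, $\OO_q=\Z[\zeta_q]$, and $\Cl_q=\mathrm{Pic}(\OO_q)\otimes\Z_p$.
\item For odd $p$, $\Cl_q^-$ is the summand on which $c=-1$, and $H_q^-/E_q$ is the corresponding unramified abelian extension. For $p=2$ we put $H_q^-=E_q$.
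\end{itemize}

\section{Recollections on continuous actions and operations}\label{s:recall}

\subsection{Spectra with continuous action}\label{ss:cont}
For a profinite group $H$, let $\cS_H$ be the $\infty$-category of $p$-complete hypercomplete sheaves of spectra on the site of finite continuous $H$-sets. For finite $H$ these are $p$-complete spectra with a Borel action. The \emph{underlying spectrum} of an object is the $p$-completion of its stalk; this functor preserves colimits and detects equivalences. A homomorphism $H'\to H$ gives a restriction functor $\cS_H\to\cS_{H'}$. The \emph{trivial action} on a spectrum $W$ is the $p$-completed constant sheaf $\ul W$.

All our groups have finite virtual $p$-cohomological dimension, so Postnikov towers converge for sheaves whose homotopy groups are $p$-primary torsion. We write $F_H(V,W)$ for the mapping spectrum in $\cS_H$. The symbols $F(V,W)$, $[V,W]$ and $\pi_*V$ refer to underlying spectra. An object has \emph{finite type} if each $\pi_i(V/p)$ is finite.

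\begin{lemma}\label{lem:tower}
Let $V,W\in\cS_H$ have finite type. There is a tower of bounded above sheaves $\mathcal F_m$, with finite $p$-primary homotopy groups, such that
\[
F_{H'}(V,W)=\lim_mR\Gamma(H',\mathcal F_m)
\]
naturally in $H'\to H$. Each composition factor of $\pi_*\mathcal F_m$ occurs in some $\Hom(M,M')$, with $M$ and $M'$ composition factors of $\pi_*(V/p)$ and $\pi_*(W/p)$.

In particular $\pi_tF(V,W)$ is a profinite $H$-module. If $p$ is odd and $H$ is $G$ or $G_p$, there is a natural spectral sequence of continuous cohomology
\begin{equation}\label{eq:ss}
H^s(H,\pi_tF(V,W))\Longrightarrow\pi_{t-s}F_H(V,W),\qquad0\le s\le2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal F_m$ be the internal mapping sheaf from $\tau_{\ge-m}V$ to $\tau_{\le m}(W/p^m)$. Since the target is killed by a power of $p$, this is a retract of the mapping sheaf out of $(\tau_{\ge-m}V)/p^n$ for large $n$. That source is bounded below and has finite homotopy groups. So in each degree we reduce to finitely many pairs of Eilenberg--MacLane sheaves on simple finite modules $M,M'$. These are locally constant, and $H\F_p$ has finite skeleta. Hence their mapping sheaf commutes with restriction, and its homotopy groups are finite sums of copies of $\Hom(M,M')$. The formula for $F_{H'}$ now follows from $V=\colim\tau_{\ge-m}V$ and $W=\lim\tau_{\le m}(W/p^m)$, applied over $H'$.

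For odd $p$, the groups $G$ and $G_p$ have $p$-cohomological dimension at most $2$, and their cohomology with finite $p$-primary coefficients is finite \cite[Chapters VII and VIII]{NSW}. The descent spectral sequences of the $\mathcal F_m$ thus consist of finite groups, and \eqref{eq:ss} is their inverse limit.
\end{proof}

\subsection{The Galois actions}
The following is proved in the Appendix. We regard $G$ as a quotient of $\Aut(\C)$.

\begin{proposition}\label{prop:construct}
The spectra $X$, $\KU$, $\KQ$ and the maps $c_H\colon X\to\KU$ and $\psi^{-1}\colon\KU\to\KU$ lift to $\cS_G$, with the following properties.
\begin{itemize}
\item[(a)] For $n,k>0$, $G$ acts on $\pi_{2n}\KU$ by $\chi^n$ and on $\pi_{4k}\KQ$ by $\chi^{2k}$.
\item[(b)] Let a finite group $C$ act on a principally polarized complex abelian variety $A$, and let $[A]\in X^0(BC)$ be the class of $H_1(A,\Z)$. Then $c_H[A]=[\Lie A]$, and $\sigma[A]=[\sigma A]$ for $\sigma\in\Aut(\C)$.
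\item[(c)] The maps $H_*(\Sp_{2g}(\Z);\Z/q)\to H_*(\Omega_0^\infty X;\Z/q)$ are equivariant.
\item[(d)] The restrictions to $\langle c\rangle$ are induced by complex conjugation on the topological groupoids of principally polarized complex abelian varieties, complex vector spaces, and complex symplectic spaces.
\end{itemize}
\end{proposition}

The map $\KSp_i(\Z;\Z_p)\to\pi_iX$ is bijective for $i>0$; see \cite[Remark 7.15]{FGV} for odd $p$ and \S\ref{ss:BK} for $p=2$. The action of the abstract group $\Aut(\C)$ is that of \cite{FGV}. In degree $4k-2$ this can also be read off from (b) and \cite[Proposition 6.2]{FGV}.

\subsection{Operations in complex $K$-theory}
Put $\Lambda=\Z_p[[\Z_p^\times]]$ and write $\psi^a$ for the group element $a$. Let $\Z_p(n)$ also denote the $\Lambda$-module on which $\psi^a$ acts by $a^n$. The Adams operations identify $[\KU,\KU]$ with $\Lambda$, and $F(\KU,\KU)$ has no odd homotopy (see \cite{MST,DM}). If $\beta$ is multiplication by the Bott class, then $\psi^a\beta^n=a^n\beta^n\psi^a$. An element of $\Lambda$ is determined by its effect on the groups $\pi_{2n}\KU$ with $n>0$. So $\sigma\in G$ acts on $\KU$ by $\psi^{\chi(\sigma)}$, up to homotopy.

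For $W$ of finite type, precomposition makes $\pi_tF(\KU,W)$ a compact $\Lambda$-module. Call a spectrum $P$ \emph{projective} if it is a retract of a finite sum of copies of $\KU$. Every finitely generated projective $\Lambda$-module is $[\KU,P]$ for such a $P$, and
\begin{equation}\label{eq:proj}
\pi_tF(P,W)=\Hom_\Lambda([\KU,P],\pi_tF(\KU,W)).
\end{equation}

\section{The underlying spectrum at odd primes}\label{s:under}

In \S\S\ref{s:under}--\ref{s:odd} the prime $p$ is odd. The output of this section is Lemma \ref{lem:sparse}, which supplies the input to \eqref{eq:ss}.

\subsection{Known homotopy groups}
Define $\KU^-\in\cS_G$ by inverting $1-\psi^{-1}$ on $\KU$, and put $T=\fib(X\to\KU^-)$. Let $c_B\colon X\to LK(\Z)$ be the map that forgets the symplectic form, and let $LK(\Z)^+$ be the summand fixed by duality. By \cite[Theorem 3.5]{FGV}, which rests on work of Karoubi,
\[
(c_B,c_H)\colon X\longrightarrow LK(\Z)^+\vee\KU^-
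\]
is an equivalence of spectra. So $T\simeq LK(\Z)^+$. By \cite[Lemma 2.14]{FGV},
\begin{equation}\label{eq:piT}
\pi_{4k-j}T\cong H^j(G,\Z_p(2k))\qquad(k\in\Z,\ 0\le j\le3),
\end{equation}
and these groups are finite for $k>0$. We shall use that
\begin{equation}\label{eq:small}
H^2(G,\Z_p(n))=0\quad(n=0,1,2),\qquad H^1(G,\Z_p(1))=p^{\Z_p}.
\end{equation}
For $n=0$ this follows from the Euler characteristic formula, as $H^1(G,\F_p)=\F_p$. For $n=1$ it is Kummer theory, as $\Z[1/p]$ has trivial Picard group and Brauer group $\Z/2$. For $n=2$ it holds because $K_2(\Z)=\Z/2$.

Fix a prime $\ell$ that topologically generates $\Z_p^\times$, and put $J=L\Sph$. There is a fiber sequence
\begin{equation}\label{eq:J}
\Sigma^{-1}\KU\xrightarrow{\partial}J\to\KU\xrightarrow{\psi^\ell-1}\KU.
\end{equation}
The composite $J\to LK(\Z)^+\to LK(\F_\ell)$ is an equivalence by Quillen's computation \cite{Qu}. Hence $T\simeq J\vee Y$ for a $K(1)$-local spectrum $Y$ of finite type. For $k>0$, the finite group $H^1(G,\Z_p(2k))=H^0(G,\Q_p/\Z_p(2k))$ has the same order as $\pi_{4k-1}J$. Therefore $\pi_iY=0$ for $i>0$ unless $i\equiv2\pmod4$. Also $\pi_2Y=\pi_{-2}Y=0$ by \eqref{eq:small}.

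\subsection{A resolution}
Put $N=[\KU,Y]$. The maximal ideals of $\Lambda$ are the ideals $\mathfrak m_n=(p,\psi^\ell-\ell^n)$, for $n$ modulo $p-1$. The next statement is a variant of results of \cite{DM}, and we include a proof.

\begin{proposition}\label{prop:res}
The $\Lambda$-module $N$ is finitely generated, $F(\KU,Y)$ has no odd homotopy, and $\pi_{2n}Y=N\otimes_\Lambda\Z_p(n)$. There is a cofiber sequence $P_1\to P_0\to Y$ with $P_i$ projective. The modules $N$ and $[\KU,P_i]$ are supported at ideals $\mathfrak m_n$ with $n$ odd and $n\not\equiv\pm1\pmod{p-1}$.
\end{proposition}

\begin{proof}
Write $N^t=\pi_tF(\KU,Y)$. Since $Y=F(J,Y)$, the sequence \eqref{eq:J} and Bott periodicity give exact sequences
\[
0\to N^t/(\psi^\ell-\ell^n)\to\pi_{t+2n}Y\to\ker(\psi^\ell-\ell^n\mid N^{t-1})\to0.
\]
Take $t=1$ and $n>0$, so that the middle term vanishes. Nakayama's lemma for compact modules gives $N^1=0$, and we see that $\psi^\ell-\ell^n$ is injective on $N$. Taking $t=0$ gives the formula for $\pi_{2n}Y$. By Nakayama's lemma again, $N$ is finitely generated and has the stated support.

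The ring $\Lambda$ is a product of regular local rings of dimension $2$, and each $\mathfrak m_n$ contains a nonzerodivisor on $N$. So the minimal projective resolution of $N$ has length at most $1$. By \eqref{eq:proj} it is realized by maps $P_1\to P_0\to Y$ with null composite. The induced map from the cofiber to $Y$ is an isomorphism on $\pi_*F(\KU,-)$, and hence an equivalence by \eqref{eq:J}.
\end{proof}

\begin{lemma}\label{lem:sparse}\leavevmode
\begin{itemize}
\item[(a)] $F(\KU^-,\KU^-)$ and $F(\KU^-,Y)$ have homotopy only in degrees divisible by $4$.
\item[(b)] We have $[\KU,J]=0$, and $F(\KU^-,\ul J)$ has homotopy only in degrees $\equiv1\pmod4$. Its $\pi_1$ is the $G$-module $\Z_p(1)$. A generator induces surjections $\pi_{4k-2}\KU^-\to\pi_{4k-1}J$.
\item[(c)] We have $\pi_1F(T,T)=\pi_2F(T,T)=0$. A self-map of $T$ is determined up to homotopy by its effect on $\pi_0T$ and on $[\KU,T]=N$.
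\end{itemize}
\end{lemma}

\begin{proof}
(a) For $W=\KU^-$ or $Y$, the spectrum $F(\KU,W)$ has no odd homotopy, and precomposition with $\psi^{-1}$ acts on its $\pi_{2n}$ by $(-1)^{n+1}$.

(b) By \eqref{eq:J}, $F(\KU,J)$ has no even homotopy, and $\pi_{2n-1}F(\KU,J)$ is free over $\Z_p$ on $\partial\beta^n$. We have $\partial\beta^n\psi^a=a^{-n}\partial\beta^n$, and $\sigma\in G$ acts by precomposition with $\sigma^{-1}$. The generator $\partial\beta$ sends $\beta^{2k-1}$ to $\partial(\beta^{2k})$, which generates $\pi_{4k-1}J$.

(c) The spectrum $F(J,T)=T$ has $\pi_1=\pi_2=0$. By \eqref{eq:proj}, the two preceding paragraphs and the condition on supports, we have $\pi_tF(P_i,J)=0$ for $0\le t\le3$ and $\pi_tF(P_i,Y)=0$ for $1\le t\le3$. So $\pi_1F(Y,T)=\pi_2F(Y,T)=0$, and $[Y,T]$ injects into $[P_0,Y]=\Hom_\Lambda([\KU,P_0],N)$.
\end{proof}

\section{CM classes and the Galois action up to homotopy}\label{s:CM}

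Let $M=[\KU,X]$, on which $G$ acts $\Lambda$-linearly by postcomposition. There is an exact sequence
\[
0\to N\to M\to\Lambda^-\to0,\qquad\Lambda^-=[\KU,\KU^-],
\]
which splits over $\Lambda$. A subscript $q$ will denote the tensor product with $\Lambda_q=\Lambda/(\psi^{1+q}-1)=\Z_p[(\Z/q)^\times]$. Thus $M=\lim M_q$. We describe $M_q$ by ideal classes and then apply the theory of complex multiplication.

\subsection{Evaluation on cyclic groups}
Let $C_q$ be the group of $q$th roots of unity in $\C$, and let $\lambda\in\KU^0(BC_q)$ be its tautological character. For a spectrum $W$ put
\[
W\langle q\rangle=\coker\big(W^0(BC_{q/p})\to W^0(BC_q)\big),
\]
where the map is inflation. Evaluation on $\lambda$ gives a natural map $[\KU,W]_q\to W\langle q\rangle$.

\begin{lemma}\label{lem:cyclic}
There is an isomorphism $LK(\Z)\langle q\rangle\cong\Z_p\oplus\Cl_q$ that sends the class of a projective $\OO_q$-module to its rank and determinant. The map $M_q\to X\langle q\rangle$ is injective, and its image consists of the $x$ for which $c_B(x)$ has rank $0$. The map $c_B$ identifies $N_q$ with $\Cl_q^-$.
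\end{lemma}

\begin{proof}
For a finite $p$-group $C$, the natural map
\[
LK(\Z[1/p][C])\to F(\Sigma^\infty_+BC,LK(\Z[1/p]))
\]
is an equivalence. This is \cite[Theorem C]{CMNN} for $n=0$ and the trivial action on perfect $\Z[1/p]$-modules. Also $LK(\Z)=LK(\Z[1/p])$. Now $\Z[1/p][C_q]=\prod_{d\mid q}\Z[\zeta_d,1/p]$, and inflation is the inclusion of the factors with $d<q$. Hence
\[
LK(\Z)\langle q\rangle=\pi_0LK(\OO_q[1/p])=K_0(\OO_q[1/p])\otimes\Z_p=\Z_p\oplus\Cl_q.
\]
Here we use Thomason's spectral sequence and the fact that there is only one prime above $p$, which is principal; compare \cite[Lemma 2.11 and Corollary 2.12]{FGV}. Duality sends a fractional ideal $\mathfrak a$ to its contragredient, which is $\bar{\mathfrak a}^{-1}$ after inverting $p$. So $T\langle q\rangle=\Z_p\oplus\Cl_q^-$.

By Atiyah's theorem \cite{At}, $\KU^1(BC_q)=0$ and $\KU^0(BC_q)$ is the free $\Z_p$-module on the characters $\lambda^a$. Thus $[\KU,W]_q\to W\langle q\rangle$ is bijective for $W=\KU$, and so for all projective $W$. It is then bijective for $Y$, since both sides are cokernels of the corresponding maps for $P_1\to P_0$. By \eqref{eq:J}, $J^0(BC_q)$ consists of the $\psi^\ell$-invariants in $\KU^0(BC_q)$, so $J\langle q\rangle\cong\Z_p$. It follows that $Y\langle q\rangle$ is the torsion subgroup $\Cl_q^-$ of $T\langle q\rangle$, and that $M_q$ maps isomorphically to $Y\langle q\rangle\oplus\KU^-\langle q\rangle$.
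\end{proof}

\subsection{Galois conjugation of CM classes}
By a \emph{CM point} we mean a principally polarized complex abelian variety $A$ of dimension $[E_q:\Q]/2$, with an action of $\OO_q$ such that $C_q$ preserves the polarization. It has the form $\C^\Phi/\mathfrak a$ for a CM type $\Phi\subset\Gal(E_q/\Q)$ and a fractional ideal $\mathfrak a$, with Riemann form $\mathrm{Tr}(\xi x\bar y)$ for some $\xi\in E_q$. We need two known facts.
\begin{itemize}
\item Every CM type occurs \cite[Proposition 4.7]{FGV}.
\item Suppose that $\sigma\in\Aut(\C/E_q)$ acts on the Hilbert class field of $E_q$ as the Artin symbol of an ideal $\fb$. Then $\sigma A$ has type $\Phi$, and
\begin{equation}\label{eq:ST}
H_1(\sigma A,\Z)\cong\mathfrak a\cdot\prod_{\phi\in\Phi}\phi^{-1}(\fb)^{-1}.
\end{equation}
This is part of the Shimura--Taniyama theorem \cite[Theorem 18.6]{Sh}.
\end{itemize}
By Lemma \ref{lem:cyclic}, the difference $[A]-[A']$ of two CM points is an element of $M_q$.

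\begin{proposition}\label{prop:CM}\leavevmode
\begin{itemize}
\item[(a)] $G$ acts trivially on $N$.
\item[(b)] An element of $G$ acts trivially on $M_q$ if and only if it fixes $H_q^-$.
\item[(c)] The elements $\sigma m-m$, for $\sigma\in\ker\chi$ and $m\in M$, generate the $\Lambda$-module $N$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) If $A$ and $A'$ have the same type, then $[A']-[A]$ lies in $N_q=\Cl_q^-$. It is the class of the invertible module
\[
\Hom_{\OO_q}(H_1(A,\Z),H_1(A',\Z))=\Hom_{\OO_q}(A,A').
\]
For any $\sigma\in\Aut(\C)$, the points $\sigma A$ and $\sigma A'$ again have a common type, and $\Hom_{\OO_q}(\sigma A,\sigma A')\cong\Hom_{\OO_q}(A,A')$. So $\sigma$ fixes $[A']-[A]$. Replacing $\mathfrak a$ by $\mathfrak a\fb\bar\fb^{-1}$, and keeping $\Phi$ and $\xi$, gives a CM point $A'$ with $[A']-[A]=[\fb]-[\bar\fb]$. These classes exhaust $\Cl_q^-$. Now pass to the limit over $q$.

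(b) An element acts trivially on the quotient $\Lambda_q^-$ exactly when it fixes $E_q$. So let $\sigma$ fix $E_q$, and let $\fb$ be as in \eqref{eq:ST}. Choose $A$ whose type $\Phi$ contains the identity, and $A'$ whose type is obtained from $\Phi$ by replacing the identity with $c$. Put $x=[A]-[A']$. Then $c_H(x)=\lambda-\lambda^{-1}$ generates $\Lambda_q^-$, so $x$ and $N_q$ generate $M_q$. By \eqref{eq:ST},
\begin{equation}\label{eq:cocycle}
\sigma x-x=[\bar\fb]-[\fb]\in\Cl_q^-.
\end{equation}
This vanishes exactly when $\sigma$ fixes $H_q^-$.

(c) The extension $\Q(\zeta_{p^\infty})/E_q$ is totally ramified at $p$, so every ideal class in \eqref{eq:cocycle} arises from some $\sigma\in\ker\chi$. The given elements therefore generate $N_q$, and Nakayama's lemma applies.
\end{proof}

\section{The universal property and its proof}\label{s:odd}

\subsection{The trivialization and the local splittings}
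By Kummer theory, $H^1(G_p,\Z_p(1))$ is the pro-$p$ completion $p^{\Z_p}\times(1+p\Z_p)$ of $\Q_p^\times$. By \eqref{eq:ss} and Lemma \ref{lem:sparse}(b), for $H=G$ or $G_p$ we have
\begin{equation}\label{eq:toJ}
\pi_0F_H(\KU^-,\ul J)=H^1(H,\Z_p(1)),\qquad\pi_{-1}F_H(\KU^-,\ul J)=H^2(H,\Z_p(1)).
\end{equation}

\begin{proposition}\label{prop:split}\leavevmode
\begin{itemize}
\item[(a)] The identity of $T$ lifts to an equivalence $\ul T\simeq T$ in $\cS_G$, unique up to homotopy.
\item[(b)] The projection $\ul T\to\ul J$ extends to a map $r\colon X\to\ul J$ in $\cS_G$.
\item[(c)] The rule $s\mapsto rs$ is a bijection from homotopy classes of sections of $X\to\KU^-$ over $G_p$ to $H^1(G_p,\Z_p(1))$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The group $\pi_0T=\pi_0X\cong\Z_p$ is generated by the class of any elliptic curve, which we may take to be defined over $\Q$. So $G$ acts trivially on it. By Proposition \ref{prop:CM}(a) and Lemma \ref{lem:sparse}(c), every element of $G$ acts on $T$ by a map homotopic to the identity. That is, the identity is an invariant element of $\pi_0F(\ul T,T)$. Since $\pi_1$ and $\pi_2$ of this mapping spectrum vanish, \eqref{eq:ss} identifies the invariants with $\pi_0F_G(\ul T,T)$.

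(b) By \eqref{eq:toJ} the obstruction lies in $H^2(G,\Z_p(1))$, which is zero.

(c) We now have $X\simeq\ul J\vee X'$ in $\cS_G$, where $X'=\fib(r)$ is an extension of $\KU^-$ by $\ul Y$. In view of \eqref{eq:toJ}, we must show that $X'\to\KU^-$ has exactly one homotopy class of sections over $G_p$. By Lemma \ref{lem:sparse}(a) and \eqref{eq:ss}, we have $\pi_1F_{G_p}(\KU^-,\KU^-)=0$, and $\pi_0F_{G_p}(\KU^-,W)=[\KU^-,W]^{G_p}$ for $W=X'$ and $W=\KU^-$. So the classes of sections are the fixed points of $G_p$, acting by conjugation, on the set of lifts of the identity to $[\KU^-,X']=M$. This set is a torsor under $N$.

By Proposition \ref{prop:CM}(b), the action factors through the image $\Delta$ of $G_p$ in $\Gal(\bigcup H_q^-/\Q)$. The prime of $E_q$ above $p$ is principal, so it splits completely in $H_q^-$. Hence $\chi\colon\Delta\to\Z_p^\times$ is an isomorphism. The element of order $2$ in $\Delta$ acts on the torsor with linear part $-1$, so it has exactly one fixed point. Since $\Delta$ is abelian, all of $\Delta$ fixes that point.
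\end{proof}

Two choices of $r$ change $rs$ by an element of $H^1(G,\Z_p(1))=p^{\Z_p}$. We may therefore define
\[
u(s)=[rs]\in H^1(G_p,\Z_p(1))/H^1(G,\Z_p(1))=1+p\Z_p.
\]
A different choice of generator in Lemma \ref{lem:sparse}(b) raises $u(s)$ to a unit power, which does not affect what follows.

\subsection{The category of extensions}
For a $p$-complete spectrum $W$ put
\[
\cE(W)=\fib\big(F_G(\KU^-,\Sigma\ul W)\to F_{G_p}(\KU^-,\Sigma\ul W)\big).
\]
A point of $\Omega^\infty\cE(W)$ is a fiber sequence $\ul W\to V\to\KU^-$ in $\cS_G$ together with a section over $G_p$. The $\infty$-category in the main theorem is the category of elements of $\Omega^\infty\cE$. Its morphisms are thus maps of extensions that respect the sections and are given on the fibers by a map of spectra. By Proposition \ref{prop:split}, each section $s$ gives an object $(X,s)$.

\begin{theorem}\label{thm:odd}
Let $p$ be odd. The object $(X,s)$ is initial if and only if $u(s)\not\equiv1\pmod{p^2}$. Sections with this property exist.
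\end{theorem}

The last sentence is Proposition \ref{prop:split}(c). Pushing out $(X,s)$ defines a natural transformation of exact functors
\[
\theta_W\colon F(T,W)\to\cE(W),
\]
and $(X,s)$ is initial exactly when every $\theta_W$ is an equivalence.

Let $I$ be the Brown--Comenetz spectrum, with $\pi_{-i}F(V,I)=\Hom(\pi_iV,\Q_p/\Z_p)$. Put $I_n=F(\Sph/p^n,I)$, and write $\theta_\infty=\colim_n\theta_{I_n}$ and $\cE_\infty=\colim_n\cE(I_n)$. On homotopy groups, $\theta_\infty$ is a map
\begin{equation}\label{eq:theta}
(\pi_iT)^\vee\longrightarrow\pi_{-i}\cE_\infty.
\end{equation}

\begin{lemma}\label{lem:test}
The object $(X,s)$ is initial if and only if \eqref{eq:theta} is bijective for all $i>0$.
\end{lemma}

\begin{proof}
Only sufficiency needs an argument. The fiber sequences $I_1\to I_{n+1}\to I_n$ show that $\theta_{I_1}$ is bijective on $\pi_{-i}$ for $i\ge2$. Maps into $I_1$ are maps from the reduction modulo $p$ into $I$. The Adams self-map of $\Sph/p$ therefore acts invertibly on the source and target of $\theta_{I_1}$, as $T$ and $\KU^-$ are $K(1)$-local. It commutes with $\theta$ by naturality. So $\theta_{I_1}$ is an equivalence.

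Let $W$ be a direct sum of copies of $I_1$, and let $D$ be the corresponding sum of copies of $\Q_p/\Z_p$. Then $\pi_{-i}F(V,W)=\Hom(\pi_i(V/p),D)$. Since $T$ and $\KU^-$ have finite type, and $G$ and $G_p$ have finite $p$-cohomological dimension, both functors commute with this sum. So $\theta_W$ is an equivalence, and by extensions the same holds for sums of copies of $I_n$.

Next suppose that $W$ has homotopy only in degrees $\le d$, and that each homotopy group is killed by a power of $p$. Embedding $\pi_dW$ in a sum of copies of $\Q_p/\Z_p$ gives, for large $n$, a map $W\to\Sigma^d\bigoplus I_n$ that is injective on $\pi_d$. Its fiber satisfies the same hypotheses, with $d-1$ in place of $d$. Iterating gives a tower $\cdots\to W^{(2)}\to W^{(1)}\to W$, with $W^{(m)}$ in degrees $\le d-m$, such that $\theta$ is an equivalence on each $W/W^{(m)}$. The limit of the $W^{(m)}$ is zero, both as spectra and as constant sheaves. So $\theta_W$ is an equivalence.

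Finally, any $p$-complete $W$ is the limit of the $\tau_{\le m}(W/p^m)$, and the same is true of $\ul W$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:odd}}
Fix $k\ge1$ and put $D=\Q_p/\Z_p(1-2k)=(\pi_{4k-2}\KU^-)^\vee$. We study \eqref{eq:theta} for $i=4k-2+j$ with $-1\le j\le2$.

\subsubsection{The orders agree}
The homotopy of $\KU^-$ lies in every fourth degree, so \eqref{eq:ss} degenerates for maps from $\KU^-$ to $\ul{I_n}$. We obtain an exact sequence
\begin{equation}\label{eq:five}
H^j(G,D)\to H^j(G_p,D)\to\pi_{-i}\cE_\infty\to H^{j+1}(G,D)\to H^{j+1}(G_p,D).
\end{equation}
The Poitou--Tate sequence \cite[\S8.6]{NSW} has the same outer maps, and has $H^{2-j}(G,\Z_p(2k))^\vee$ as its middle term. By \eqref{eq:piT} that group is $(\pi_iT)^\vee$. So the two sides of \eqref{eq:theta} are finite of the same order, and they vanish unless $j=0$ or $1$. It remains to decide when \eqref{eq:theta} is injective in these two cases.

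\subsubsection{Degree $4k-2$}
Let $\phi$ be a character of $\pi_iT$ in the kernel. Represent it by a map $T\to\Sigma^iI_n$. For large $n$ the pushout of $X$ along this map splits in $\cS_G$. Hence $\phi$ extends to a $G$-invariant character of $\pi_iX$. By Propositions \ref{prop:res} and \ref{prop:CM}(c), the group $\pi_iT=N\otimes_\Lambda\Z_p(2k-1)$ is generated by elements $\sigma x-x$ with $x\in\pi_iX$. So $\phi=0$, whatever the section $s$.

\subsubsection{Degree $4k-1$}
Here $\pi_iT=\pi_iJ$ is cyclic, and it is nonzero exactly when $p-1$ divides $2k$. Assume that this is the case. Let $\phi$ be a character of order $p$, represented by a map $J\to\Sigma^iI_n$. Then \eqref{eq:theta} is injective if and only if $\theta_\infty(\phi)\ne0$.

The pushout of $X$ along $T\to J$ is split over $G$ by $r$. Over $G_p$, the section induced by $s$ differs from this splitting by $rs$. So, up to sign, $\theta_\infty(\phi)$ is the image of $\phi\circ rs\in H^1(G_p,D)$ in \eqref{eq:five}. By naturality of \eqref{eq:ss}, the class $\phi\circ rs$ is obtained from $rs$ by the map of coefficients
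\[
\Z_p(1)=\pi_1F(\KU^-,\ul J)\longrightarrow D,\qquad f\longmapsto\phi\circ f_*.
\]
By Lemma \ref{lem:sparse}(b), this map has image $D[p]\cong\mu_p$.

For $H=G$ or $G_p$ we have $H^0(H,D)=0$, since the twist is odd. Thus $H^1(H,D)[p]=H^1(H,\mu_p)$. The group $H^1(G,\mu_p)$ is generated by the class of $p$, and it injects into $H^1(G_p,\mu_p)=\Q_p^\times/(\Q_p^\times)^p$. So $H^1(G,D)\to H^1(G_p,D)$ is injective, and the classes in its image that are killed by $p$ are those coming from $H^1(G,\mu_p)$.

We conclude that $\theta_\infty(\phi)=0$ if and only if $rs$ is a power of $p$ modulo $p$th powers, that is, if and only if $u(s)\equiv1\pmod{p^2}$. Lemma \ref{lem:test} now gives the theorem. \qed

\section{The prime 2}\label{s:two}

In this section $p=2$. We will see that the action of $G$ is determined by the coherent action of $c$ and the homotopy class of one Frobenius element.

\subsection{Operations and the statement}
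The spectrum $\KQ$ is $\Sigma^4\mathrm{KO}^\wedge_2$. We recall the standard description of its operations; it follows from that of $F(\KU,\KU)$ by descent along $\mathrm{KO}\to\KU$ (see also \cite{MST}).
\begin{itemize}
\item $[\KQ,\KQ]=\Z_2[[\Z_2^\times/\pm1]]=\Z_2[[t]]$, where $t=\psi^3-1$ and $\psi^a$ is normalized to act on $\pi_{4k}$ by $a^{2k}$.
\item $F(\KU,\KQ)$ and $F(\KQ,\KU)$ have no odd homotopy.
\item $[\KU,\KQ]$ is free of rank one over $\Z_2[[t]]$. The hyperbolic map $h$ is a generator, because it is bijective on $\pi_0$.
\end{itemize}
In particular, maps from $\KU$ or $\KQ$ to $\KQ$ are determined by their effect on the groups $\pi_{4k}$ with $k>0$. Hence $h\psi^a=\psi^ah$, and $\sigma\in G$ acts on $\KQ$ by $\psi^{\chi(\sigma)}$ up to homotopy.

\begin{theorem}\label{thm:two}
Let $p=2$.
\begin{itemize}
\item[(a)] There is a fiber sequence $X\xrightarrow{c_H}\KU\xrightarrow{\delta}\KQ$ in $\cS_G$ in which the underlying map of $\delta$ is $th$.
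\item[(b)] If $\delta'\colon\KU\to\KQ$ is any map in $\cS_G$ with underlying map $th$, then $\fib(\delta')\simeq X$ in $\cS_G$.
\item[(c)] An element $\sigma\in G$ acts on $X$ by the unique homotopy class satisfying $c_H\circ\sigma=\psi^{\chi(\sigma)}\circ c_H$.
\item[(d)] The spectrum $X$ is not a sum of two nonzero spectra.
\end{itemize}
\end{theorem}

\subsection{Complex conjugation}\label{ss:BK}
Fix an embedding $\Q_3\subset\C$, and choose $\varphi\in\Aut(\C/\Q_3)$ inducing the Frobenius of the maximal unramified extension. Then $\chi(\varphi)=3$. Let $\Psi$ be the self-map of $\KSp(\C)$ induced by the ring automorphism $\varphi$. We use the following known results.
\begin{itemize}
\item The square
\[
\begin{CD}
L\KSp(\Z)@>>>L\KSp(\R)\\
@VVV @VVV\\
L\KSp(\Z_3)@>>>L\KSp(\C)
\end{CD}
\]
is cartesian.
\item $L\KSp(\Z_3)$ is the homotopy equalizer of $\Psi$ and the identity on $L\KSp(\C)$.
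\item After $2$-completion, $\KSp(\R)$ and $\KSp(\C)$ agree with their topological versions. For all four rings, localization does not change the $2$-adic homotopy groups in positive degrees.
\end{itemize}
With $\Z[1/2]$ and $\F_3$ in place of $\Z$ and $\Z_3$, these are \cite[Theorem A]{BK} and Friedlander's theorem \cite{Fr}. The passage to $\Z$ is the Berrick--Karoubi conjecture, proved in \cite{CDH}, and the other comparisons are Hermitian rigidity \cite{Ka}. The first two statements also follow from their analogues for $K$-theory \cite{RW,Qu} by taking homotopy fixed points for the duality, using \cite{BKSO,CDH}.

\begin{lemma}\label{lem:conj}
The maps $h$ and $t$ lift to $\cS_{\langle c\rangle}$ in such a way that $X\xrightarrow{c_H}\KU\xrightarrow{th}\KQ$ is a fiber sequence in $\cS_{\langle c\rangle}$.
\end{lemma}

\begin{proof}
Let $\tau$ be the involution $(V,b)\mapsto(V,-b)$ of the groupoid of symplectic modules over a ring. It commutes with extension of scalars. The results just recalled therefore give a $\tau$-equivariant fiber sequence
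\[
L\KSp(\Z)\to L\KSp(\R)\to L\KSp(\C),
\]
whose second map is complexification followed by $\Psi-1$. On underlying spectra, complexification is $h$. The map $\Psi$ is $\psi^3$, because it acts by $3^{2k}$ on $K_{4k}(\C;\Z_2)$. It remains to identify $\tau$ with the action of $c$, which we do using Proposition \ref{prop:construct}(d).

A principally polarized complex abelian variety is a triple $(V,b,j)$, consisting of a unimodular symplectic lattice and a positive compatible complex structure on $V\otimes\R$. Its conjugate is $(V,-b,-j)$. The choice of $j$ is contractible, so forgetting $j$ identifies $c$ with $\tau$ on $X$. Next consider the same triples with $V$ a real vector space, and the same involution. Forgetting $j$ and forgetting $b$ are equivariant weak equivalences, to real symplectic spaces and to complex vector spaces respectively. This identifies $(L\KSp(\R),\tau)$ with $(\KU,c)$, and the first map with $c_H$.

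Finally, a complex symplectic space $(V,b)$ has a contractible space of antilinear maps $j$ satisfying
\[
j^2=-1,\qquad b(jx,jy)=\overline{b(x,y)},\qquad b(x,jx)>0\ \text{ for }x\ne0.
\]
On such triples, $\tau(V,b,j)=(V,-b,-j)$ and $c(V,b,j)=(\overline V,\bar b,j)$. The map $ij$ is an isomorphism from the first to the second, natural and compatible with sums. The corresponding map for $\overline V$ is $-ij$, and $(-ij)(ij)=1$. This is the cocycle condition needed for the identity functor to intertwine the two actions of $\Z/2$.
\end{proof}

\subsection{Three rigidity lemmas}

\begin{lemma}\label{lem:End}
Composition with $c_H$ is an injection $[X,X]\to[X,\KU]$, and $c_H$ generates $[X,\KU]$ as a $\Lambda$-module.
\end{lemma}

\begin{proof}
The kernel is a quotient of $\pi_1F(X,\KQ)$, which sits in an exact sequence
\[
\pi_1F(\KU,\KQ)\to\pi_1F(X,\KQ)\to[\KQ,\KQ]\xrightarrow{\circ\,th}[\KU,\KQ].
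\]
The first group is zero and the last map is injective, so the kernel is zero. The cokernel of $\Lambda\to[X,\KU]$ embeds in $\pi_{-1}F(\KQ,\KU)=0$.
\end{proof}

Call an object $V\in\cS_G$ of finite type \emph{unipotent} if the composition factors of $\pi_*(V/2)$ are trivial $G$-modules. This is automatic if each $\pi_iV$ is a cyclic $\Z_2$-module, as is the case for $\KU$, for $\KQ$ and for the fiber of $th$.

\begin{lemma}\label{lem:DF}
Let $V,W\in\cS_G$ be unipotent. A map $V\to W$ in $\cS_{\langle c\rangle}$ lifts to $\cS_G$ if its underlying map commutes with $\varphi$ up to homotopy.
\end{lemma}

\begin{proof}
We claim that the natural sequence
\[
F_G(V,W)\to F_{\langle c\rangle}(V,W)\xrightarrow{\varphi-1}F(V,W)
\]
is a fiber sequence. By Lemma \ref{lem:tower}, it is enough to prove the corresponding statement for the cohomology of the trivial module $\F_2$. That statement is that $H^1(G,\F_2)\to\F_2^2$, given by evaluation at $c$ and $\varphi$, is bijective, and that $H^s(G,\F_2)\to H^s(\langle c\rangle,\F_2)$ is bijective for $s\ne1$; compare \cite{DF}.

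The group $H^1(G,\F_2)$ has the Kummer classes of $-1$ and $2$ as a basis, and they map to $(1,1)$ and $(0,1)$. The group $H^2(G,\F_2)$ is the Brauer group of $\Z[1/2]$, which maps isomorphically to that of $\R$. For $s\ge3$ the assertion is a theorem of Tate \cite[\S8.6]{NSW}.
\end{proof}

\begin{lemma}\label{lem:C2}
The map $\pi_0F_{\langle c\rangle}(\KU,\KQ)\to[\KU,\KQ]$ is injective.
\end{lemma}

\begin{proof}
With its action of $c$, the spectrum $F(\KU,\KQ)$ is a module over Real $K$-theory. The action on $\pi_0=\Z_2[[t]]h$ is trivial. Its homotopy fixed point spectral sequence therefore has $E_2=\Z_2[[t]]h\otimes E_2(\KU)$, and $d_2=0$ for reasons of parity.

The differential $d_3\colon\Z_2[[t]]h\to H^3(\langle c\rangle,\pi_2)\cong\F_2[[t]]$ kills $h$ and commutes with $t$, by Lemma \ref{lem:conj}. So its image lies in $\bigcap_mt^m\F_2[[t]]=0$. By the Leibniz rule, $E_4=\Z_2[[t]]h\otimes E_4(\KU)$. The page $E_4(\KU)$ vanishes in filtration greater than $2$, and in total degree $0$ it is concentrated in filtration $0$. The lemma follows.
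\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}
Part (c) follows from Lemma \ref{lem:End}.

(a) Let $Z$ be the cofiber of $c_H$ in $\cS_G$. By Lemma \ref{lem:conj}, $Z\simeq\KQ$ in $\cS_{\langle c\rangle}$. Under this equivalence, $\varphi$ acts on $Z$ by a map $f$ with $f\circ th=th\circ\psi^3=\psi^3\circ th$. Hence $f=\psi^3$, which is the action of $\varphi$ on $\KQ$. By Lemma \ref{lem:DF} the equivalence lifts to $\cS_G$.

(b) By Lemma \ref{lem:C2}, $\delta$ and $\delta'$ are homotopic in $\cS_{\langle c\rangle}$. This gives an equivalence $X\simeq\fib(\delta')$ over $\KU$ in $\cS_{\langle c\rangle}$. On both sides $\varphi$ acts by a map that covers $\psi^3$. These two maps are homotopic by Lemma \ref{lem:End}, so Lemma \ref{lem:DF} applies.

(d) The ring $\Lambda$ is local, so the cyclic module $[X,\KU]$ is indecomposable. If $X=X_1\vee X_2$, we may therefore assume that $[X_2,\KU]=0$. Then $c_H$ kills the projection onto $X_2$, and Lemma \ref{lem:End} gives $X_2=0$. \qed

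\begin{corollary}\label{cor:table}
For $i>0$ the Galois module $\KSp_i(\Z;\Z_2)$ is as follows. The action is trivial where no twist is shown.
\[
\begin{array}{c|cccccccc}
i\bmod8&0&1&2&3&4&5&6&7\\\hline
&0&0&\Z_2(i/2)&(\Z/16)(2)&\Z/2&\Z/2&\Z_2(i/2)&\Z_2/(2i+2)
\end{array}
\]
\end{corollary}

\begin{proof}
Use the long exact sequence of Theorem \ref{thm:two}(a); the groups themselves are those of \cite[Theorem B]{BK}. The map $\delta$ is zero on $\pi_i$ unless $4\mid i$. On $\pi_{4k}$ it is multiplication by $\pm2(3^{2k}-1)$ for odd $k$, and by $\pm(3^{2k}-1)$ for even $k$. For odd $k$ the cokernel is $\Z/16$, with action $\chi^{2k}\equiv\chi^2$. For even $k$ the action on the cokernel is trivial, since $-1$ and $3$ topologically generate $\Z_2^\times$.
\end{proof}

\begin{remark}
The universal property of \eqref{eq:FGV} thus survives at $2$, with zero kernel. Indeed, $G$ acts on any extension of $\Z_2(2k-1)$ by a trivial finitely generated $\Z_2$-module through a pro-$2$ group. The group $G_p$ surjects onto every pro-$2$ quotient of $G$, because $-1$ and $2$ are independent modulo squares in $\Q_2^\times$. So a splitting over $G_p$ is a splitting over $G$.
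\end{remark}

\section{Stable homology and families of abelian varieties}\label{s:homology}

The prime $p$ is now arbitrary. We identify the homology of $\Sp_\infty(\Z)$ with that of $\Omega_0^\infty X$, by Proposition \ref{prop:construct}(c). Homology with coefficients in $\Z_p$ means the limit of homology with coefficients in $\Z/q$.

For $p=2$ we use the spectrum $\mathrm{Lag}=\fib(h)$, whose map to $\KU$ lifts to $X$. The space $\Omega_0^\infty\mathrm{Lag}$ is the $2$-completion of the Lagrangian Grassmannian $\Sp/U$. Recall that $H^*(\Sp/U;\Z)$ is torsion-free and generated by the Chern classes $c_i$, and that $H^*(\Sp/U;\F_2)$ is the exterior algebra on all the $c_i$.

\subsection{The field cut out by stable homology}

\begin{theorem}\label{thm:field}
The Galois action on $H_*(\Sp_\infty(\Z);\Z/q)$ factors through $\Gal(H_q^-/\Q)$. For $q=p$ this group acts faithfully.
\end{theorem}

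\begin{proof}
Let $\sigma$ fix $H_q^-$. Put $Z=\KU$ for odd $p$, and $Z=\mathrm{Lag}$ for $p=2$. We claim that $\sigma=1+gf$ on $X$, for maps $f\colon X\to Z$ and $g\colon Z\to X$ such that the composite $X\to Z\to\KU$ is $(\psi^a-1)c_H$ with $a\equiv1\pmod q$.

Suppose that $p$ is odd. Then $\sigma-1$ vanishes on $T$. So $\sigma-1=(\sigma m-m)\circ c_H$, where $m\in M$ is the composite $\KU\to\KU^-\subset X$. By Proposition \ref{prop:CM}(b), $\sigma m-m=g\circ(\psi^{1+q}-1)$ for some $g\in M$, as required. Suppose that $p=2$, and put $a=\chi(\sigma)$. The element $\psi^a-1$ of $\Z_2[[t]]$ is a multiple of $t$, so $h(\psi^a-1)c_H=0$. Hence $(\psi^a-1)c_H$ lifts to a map $f\colon X\to\mathrm{Lag}$. If $g$ is the map $\mathrm{Lag}\to X$, then $\sigma=1+gf$ by Theorem \ref{thm:two}(c). This proves the claim.

The operation $\psi^a$ multiplies $c_i$ by $a^i$. By the Whitney formula, $\psi^a-1$ therefore pulls the total Chern class back to $1$ modulo $q$. So $f$ is zero on the reduced cohomology of $\Omega_0^\infty Z$ with coefficients in $\Z/q$. That cohomology is free over $\Z/q$, and $\sigma$ factors as
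\[
\Omega_0^\infty X\xrightarrow{(1,f)}\Omega_0^\infty X\times\Omega_0^\infty Z\xrightarrow{1+g}\Omega_0^\infty X.
\]
By the K\"unneth formula $\sigma$ acts trivially on cohomology, and by duality it acts trivially on homology.

For faithfulness we may assume that $p$ is odd, since $H_2^-=\Q$. By Lannes' theorem \cite{La}, a map from $BC_p$ to a simply connected $p$-complete space with mod $p$ cohomology of finite type is determined up to homotopy by its effect on mod $p$ cohomology. So an element that acts trivially on $H^*(\Omega_0^\infty X;\F_p)$ acts trivially on $[BC_p,\Omega_0^\infty X]=X\langle p\rangle$. It then fixes $H_p^-$, by Lemma \ref{lem:cyclic} and Proposition \ref{prop:CM}(b).
\end{proof}

\subsection{The universal extension as a quotient of homology}

\begin{theorem}\label{thm:quotient}
For every prime $p$ and every odd $n\ge1$, there is a $G$-equivariant surjection
\[
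\rho\colon H_{2n}(\Sp_\infty(\Z);\Z_p)\to\KSp_{2n}(\Z;\Z_p)
\]
such that $c_H\circ\rho$ is evaluation of the integral class $n!\,\mathrm{ch}_n$ of the bundle $\Lie$.
\end{theorem}

\begin{proof}
For $p=2$ the map $c_H$ is bijective on $\pi_{2n}$, so the formula defines $\rho$. The class $n!\,\mathrm{ch}_n$ is $\pm nc_n$ plus decomposables, and so it is nonzero in $H^{2n}(\Sp/U;\F_2)$. Thus $\rho$ is already surjective on the homology of $\Omega_0^\infty\mathrm{Lag}$.

Let $p$ be odd. By Bott's theorem, the primitive elements of $H^{2n+1}(U;\Z)$ form an infinite cyclic group, whose generator takes the value $\pm n!$ on a generator of $\pi_{2n+1}U$. Hence every projective $P$ has a unique primitive class
\[
x_P\colon\Omega^\infty\Sigma P\to K(\pi_{2n}P,2n+1)
\]
that induces multiplication by $n!$ on $\pi_{2n+1}$. By uniqueness it is natural in $P$, up to homotopy. Put $y_P=\Omega x_P\in H^{2n}(\Omega^\infty P;\pi_{2n}P)$. Then $y_{\KU}=n!\,\mathrm{ch}_n$, which takes the value $\pm1$ on $\C P^n\to BU$. It follows that each $y_P$ defines a surjection $H_{2n}(\Omega_0^\infty P;\Z_p)\to\pi_{2n}P$.

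Consider the resolution $P_1\to P_0\xrightarrow{e}Y$. The map $\pi_{2n}P_1\to\pi_{2n}P_0$ is injective, with cokernel $\pi_{2n}Y$. Taking fibers in the naturality square for $x_{P_1}$ and $x_{P_0}$ gives a map $y_Y\colon\Omega^\infty Y\to K(\pi_{2n}Y,2n)$. As a map of homotopy fibers, it is compatible with the actions of the loop spaces of the bases. That is,
\begin{equation}\label{eq:add}
y_Y(v+e(w))=y_Y(v)+e_*y_{P_0}(w)
\end{equation}
as cohomology classes on $\Omega^\infty Y\times\Omega^\infty P_0$.

Write $X=J\vee Y\vee\KU^-$, and let $\rho$ be evaluation of the class $(y_Y,y_{\KU^-})$. It is surjective, by \eqref{eq:add} and the surjectivity of $y_{P_0}$ and $y_{\KU^-}$. Since $[\KU^-,J]=0$, an element $\sigma$ acts on $X$ by
\[
(z,v,w)\longmapsto(z,\ v+f(w),\ \psi^{\chi(\sigma)}w)
\]
for some $f\colon\KU^-\to Y$, and $f$ lifts to $P_0$. Equivariance of $\rho$ now follows from \eqref{eq:add} and the naturality of $y_P$.
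\end{proof}

\begin{corollary}
Let $A\to S$ be a principally polarized abelian scheme over a smooth projective $\Q$-variety of dimension $n=2k-1$. Then the integer
\[
d=n!\int_{S(\C)}\mathrm{ch}_n(\Lie A)
\]
annihilates $K_{2n}(\Z)[1/2]$. In particular, every prime that divides the numerator of $\zeta(1-2k)$ divides $d$.
\end{corollary}

\begin{proof}
Let $p$ be odd. The fundamental class of $S$ is fixed by $\ker\chi$, and so is $z=\rho[S]$. Choose $z_0\in\pi_{2n}X$ with $c_H(z_0)=\beta^n$. Then $z-dz_0$ lies in $\pi_{2n}T=K_{2n}(\Z)\otimes\Z_p$, where the action is trivial. Hence $d(\sigma z_0-z_0)=0$ for all $\sigma\in\ker\chi$. The elements $\sigma z_0-z_0$ generate $\pi_{2n}T$, by Proposition \ref{prop:CM}(c). Finally, the numerator of $\zeta(1-2k)$ is odd, and up to sign it is the order of $K_{2n}(\Z)[1/2]$; see \cite{We}.
\end{proof}

\appendix
\section{Construction of the continuous Galois actions}

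We prove Proposition \ref{prop:construct}. As in \cite[Appendix A]{FGV}, the actions come from applying an \'etale realization to a $\Gamma$-object in stacks. We use a realization with values in $\cS_G$, so that it records continuity.

\subsection{Suspension spectra of stacks}
Let $S=\Spec\Z[1/p]$, and let $f\colon\mathcal X\to S$ be a finite product of stacks of the form $\mathcal A_g$, $B\GL_g$ or $B\Sp_{2g}$. The sheaves $R^if_*\F_p$ are finite and locally constant, with fiber $H^i(\mathcal X(\C);\F_p)$. For the classifying stacks this follows from the description of their cohomology by Chern classes. For $\mathcal A_g$, pass to the finite \'etale cover of level $p$, or of level $4$ if $p=2$. That cover is the complement of a relative normal crossings divisor in a smooth proper algebraic space over a finite \'etale cover of $S$ \cite[Theorem IV.6.7]{FC}. The assertion then follows from \cite[Th.\ finitude, Appendice]{SGA} and the Hochschild--Serre spectral sequence. Products are handled by the K\"unneth formula.

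Let $I$ be the Brown--Comenetz spectrum of \S\ref{s:odd}, now for any $p$. It is bounded above and has $p$-primary torsion homotopy groups. For $U$ finite \'etale over $S$, put
\[
\mathcal I(\mathcal X)(U)=R\Gamma_{\text{\'et}}(\mathcal X\times_SU,I).
\]
This is a bounded above sheaf on finite $G$-sets, contravariant in $\mathcal X$. The \'etale cohomology of $S$ with locally constant $p$-primary coefficients is the cohomology of $G$ \cite[Proposition II.2.9]{Mi}. So the Leray spectral sequence shows that the stalk of $\mathcal I(\mathcal X)$ is $R\Gamma_{\text{\'et}}(\mathcal X_\C,I)$. By Artin's comparison theorem, this is $F(\Sigma^\infty_+\mathcal X(\C),I)$.

Let $\Sph[\mathcal X]\in\cS_G$ be the internal mapping sheaf from $\mathcal I(\mathcal X)$ to the constant sheaf $I$. It is $p$-complete, because $\mathcal I(\mathcal X)$ is torsion. The homotopy groups of $\mathcal I(\mathcal X)/p$ are finite, so by convergence of Postnikov towers this dual can be computed modulo $p$ on stalks. The underlying spectrum of $\Sph[\mathcal X]$ is thus the double dual of $\Sigma^\infty_+\mathcal X(\C)$, which is its $p$-completion. The identification is natural in $\mathcal X$ and compatible with complex conjugation. Extend $\Sph[-]$ to disjoint unions by taking sums, and write $\widetilde\Sph[-]$ for the reduced version on pointed stacks.

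\subsection{Group completion}
Let $\mathcal M$ be one of the symmetric monoidal stacks
\[
\coprod_g\mathcal A_g,\qquad\coprod_gB\GL_g,\qquad\coprod_gB\Sp_{2g}.
\]
It defines a functor from finite pointed sets to pointed stacks, which sends a set with $n$ points other than the base point to $\mathcal M^n$. Evaluate this functor on the simplicial spheres $S^n_\bullet$, and form
\[
\colim_n\Sigma^{-n}\big|\widetilde\Sph[\mathcal M(S^n_\bullet)]\big|\in\cS_G.
\]
Passing to underlying spectra preserves colimits. So the underlying spectrum of this object is the $p$-completion of the spectrum of the $\Gamma$-space $\mathcal M(\C)$. Now apply $L$, which is the $p$-completed smash product with $L\Sph$. In the three cases we obtain $X$, $\KU$ and $\KQ$. The symmetric monoidal morphisms $A\mapsto\Lie A$ and $V\mapsto V^*$ give $c_H$ and $\psi^{-1}$. Property (d) holds by construction.

The equivariant map $\Sph[B\GL_1]\to\KU$ is rationally surjective on $\pi_{2n}$ for $n>0$, and $H_{2n}(B\GL_1;\Q_p)=\Q_p(n)$. The forgetful map $\KQ\to\KU$ is equivariant, and it is injective on $\pi_{4k}$. This proves (a).

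The map $\Sph[\mathcal A_g]\to X$ is equivariant as well. On its source, $\Aut(\C)$ acts through its action on the \'etale topos of $\mathcal A_{g,\C}$, which is how the action of \cite{FGV} is defined. An action of $C$ on $A$ is a morphism $BC\times\Spec\C\to\mathcal A_{g,\C}$, and its conjugate by $\sigma$ classifies $\sigma A$. This gives (b). By adjunction, the map from the $p$-completion of $B\Sp_{2g}(\Z)$ to $\Omega^\infty X$ commutes up to homotopy with each $\sigma$. Translating by an invariant element of $\pi_0X$ moves it to $\Omega_0^\infty X$, and this gives (c). \qed

\end{document}
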